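\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Phase transitions with bounded index outside a thin set:\\ Sharp rigidity and logarithmic estimates}
\author{Claude}
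\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.} In dimensions $4\le n\le 7$, an entire solution of the Allen--Cahn equation which is stable outside a compact set is one-dimensional. This was proved by Florit-Simon in $\R^4$ under an energy bound, and has recently been established in general.

We show that compactness can be replaced by a dimensional condition: it suffices that the solution have finite index outside a sublinear neighbourhood of a set of Assouad dimension less than $n-3$. No energy bound is assumed, and the threshold $n-3$ is optimal.

We also prove a local, quantitative form of the classification. A solution with bounded index in $B_R$, possibly only away from such a set, is stable in every interior ball of radius $c\log R$. In such a ball it has at most one transition layer, with curvature at most $C/\log R$.

\tableofcontents

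\section{Introduction}

\subsection{Phase transitions and their index}
Let $W(u)=\frac14(1-u^2)^2$. By a \emph{solution} we mean a function with values in $[-1,1]$ which satisfies the Allen--Cahn equation
\[
\Delta u=W'(u)
\]
in an open subset of $\R^n$. Solutions are the critical points of $\cE(u,\Omega)=\int_\Omega\frac12|\nabla u|^2+W(u)$, and at large scales their zero sets resemble minimal hypersurfaces. The second variation is
\[
Q(\xi)=\int|\nabla\xi|^2+W''(u)\xi^2 .
\]
The \emph{index of $u$ in} an open set $\Omega$ is the largest dimension of a subspace of $C^1_c(\Omega)$ on which $Q$ is negative definite, and $u$ is \emph{stable in} $\Omega$ if this index is zero. Put $g(t)=\tanh(t/\sqrt2)$. We call an entire solution \emph{planar} if it is $\pm1$ or $g(e\cdot x-s)$, with $|e|=1$ and $s\in\R$.

\subsection{The finite index problem}
Florit-Simon \cite{Flo26} found that the analogy with minimal hypersurfaces fails for solutions of finite index. Although $\R^4$ contains a catenoid, every finite index solution in $\R^4$ with $\cE(u,B_R)\le CR^3$ is planar. His proof uses the classification of stable solutions by Florit-Simon and Serra \cite{FS25}. It covers $5\le n\le7$ conditionally on the corresponding classification, and he conjectured that the energy bound is superfluous \cite[Conjecture E]{Flo26}.

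This has since been confirmed. Liu, Luo, Wang, Wei, Wei and Wu \cite{LLWWWW} proved the classification for $4\le n\le7$ under the energy bound. OpenAI \cite{OAI} classified stable solutions for $n\le7$ without it. Building on that work, Long and Zou \cite{LZ} (for $4\le n\le9$) and Gui, Jin, Liu, Wang, Wei and Zhao \cite{GJLWWZ} (for all $n$) showed that finite index implies the energy bound. The outcome is:

\begin{ltheorem}\label{thm:A}
Let $4\le n\le 7$. An entire solution which has finite index, or equivalently is stable outside a compact set, is planar.
\end{ltheorem}

The range of dimensions is optimal. There are nonplanar solutions of finite index in $\R^3$ \cite{dPKW13}, and stable ones in $\R^8$ \cite{PW13}.

We address two questions left open by Theorem \ref{thm:A}. How large may the region of instability be? And what remains true for a solution defined only in a ball?

\subsection{Main results}
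\begin{definition}
A closed set $Z\subset\R^n$ is \emph{$(k,K)$-thin} if, for all $x$ and all $0<r\le\rho$, the set $Z\cap B_\rho(x)$ can be covered by at most $K(\rho/r)^k$ balls of radius $r$. The \emph{Assouad dimension} of $Z$ is the infimum of the $k\ge0$ for which this holds with some $K$.
\end{definition}

\begin{theorem}[Rigidity outside a thin set]\label{thm:main}
Let $4\le n\le7$, and let $Z\subset\R^n$ be a closed set of Assouad dimension less than $n-3$. Let $K\ge1$ and $0\le\beta<1$. If an entire solution $u$ has finite index in
\[
\{x\in\R^n:\ \dist(x,Z)>K(1+|x|)^\beta\},
\]
then $u$ is planar.
\end{theorem}

Theorem \ref{thm:A} is the case $Z=\{0\}$. In general, nothing is assumed about the second variation in an unbounded region, which for $n\ge5$ may for instance be a widening tube around a subspace of codimension four. The statement is false for $Z=\{0\}\times\R^{n-3}$, even with $\beta=0$; see Section \ref{sec:opt}. Thus the condition $n\ge4$ in Theorem \ref{thm:A} is one instance of a sharp dimensional threshold: it says that a point has dimension less than $n-3$.

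\begin{corollary}[Periodic solutions]\label{cor:per}
Let $4\le d\le n\le7$, and let $\mathbb T^{n-d}$ be a flat torus. Every solution of finite index on $\R^d\times\mathbb T^{n-d}$ lifts to a planar solution.
\end{corollary}

\noindent{\bf A local version}

The next result is of interest already for $Z=\emptyset$, where letting $R\to\infty$ gives Theorem \ref{thm:A}.

\begin{theorem}[Logarithmic estimates]\label{thm:loc}
Let $4\le n\le7$, $0\le k<n-3$, $K\ge1$ and $I\ge0$. There are $c,C,R_0>0$, depending only on these numbers, with the following property. Let $R\ge R_0$, let $Z$ be $(k,K)$-thin, and let $u$ be a solution in $B_R$ with index at most $I$ in $B_R\cap\{\dist(\cdot,Z)>K\}$. Then, for every $x\in B_{R/2}$:
\begin{itemize}
\item {\bf Stability.} $u$ is stable in $B_{c\log R}(x)$.
\item {\bf Curvature.} If $|u(x)|\le0.9$, then $|\nabla u(x)|\ge1/C$, and the second fundamental form of the level set through $x$ is at most $C/\log R$ at $x$.
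\item {\bf Single layer.} If $u(x)=0$, then $\{u=0\}\cap B_{c\log R}(x)$ is a single graph over the tangent plane at $x$.
\end{itemize}
\end{theorem}

For the equation $\eps^2\Delta u=W'(u)$, this bounds the curvature by $C/(\eps|\log\eps|)$ and the distance between layers from below by $c\,\eps|\log\eps|$. One may compare \cite[Corollary 1.3]{Flo26}, which gives curvature $o(1/\eps)$ and distance $\gg\eps$ on closed four-manifolds under an energy bound. The radius $c\log R$ in the last item has the optimal order, even for stable solutions.

\begin{remark}[What is not proved]
We treat only flat metrics. The catenoidal solutions of \cite{AdPW16} suggest that the curvature rate $1/\log R$ is also optimal, but we do not prove this. Finally, our argument needs $Z$ to be thin at all locations and scales. We leave open whether a bound $O(R^k)$, $k<n-3$, on the volume in $B_R$ of the unit neighbourhood of $Z$ would suffice in Theorem \ref{thm:main} with $\beta=0$.
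\end{remark}

\subsection{Overview of the proofs}
The proof in \cite{Flo26} writes the zero set outside a ball as finitely many graphs over one hyperplane. No such description is available here at the outset. We study instead the distance $D$ between neighbouring layers, as a function on the zero set. Let $\delta=\dist(\cdot,Z)$.
\begin{itemize}
\item Away from $Z$, the estimates of Wang and Wei \cite{WW19} give $D\ge\log\delta$. Moreover, $D$ is superharmonic along the layers up to the interaction $e^{-\sqrt2D}$ and lower order errors.
\item The interaction is $o(\delta^{-2})$. Otherwise two layers become flat in a blow-down, and produce a stable subsolution of the Liouville equation outside a thin set. We show that there is none.
\item The kernel $|x|^{-\gamma}$ is superharmonic along \emph{every} hyperplane if $0<\gamma<n-3$. When $Z$ has dimension less than $n-3$, a potential built from this kernel is a barrier for $D$. It shows that a small gap at one point would force $D<\log\delta$ farther from $Z$. Hence $D\ge c\min\{\delta,\log R\}$.
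\item This bound gives area estimates and multiplicity one at once. The blow-downs are then hyperplanes, and both theorems follow.
\end{itemize}

The reduction to a Toda system and the test functions in Section \ref{sec:toda} are due to Wang and Wei \cite{WW19}; see also \cite{CM20,Flo26}. We include a short derivation because we need errors below the natural scale on curved layers. Differential inequalities for the distance between layers are used in \cite{CM20,WW19,OAI,LZ}. Lemma \ref{lem:liou} is a variant of the theorem of Dancer and Farina \cite{DF09} invoked in \cite{Flo26}. The barrier combines the $p$-plurisubharmonicity of Riesz kernels \cite{HL13} with Aikawa's integrability condition \cite{Aik91,LT13}. We do not use Theorem \ref{thm:A}, but we do use the recent classifications of stable solutions \cite{OAI} and of stable minimal hypersurfaces \cite{HLW}.

\section{Results from the literature}
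Throughout, $4\le n\le7$, $m=n-1$, and
\[
\sigma=\int_\R (g')^2=\frac{2\sqrt2}{3},\qquad \kappa=\frac{16}{\sigma},\qquad L=\Delta-W''(u).
\]
All derivatives of a solution are bounded at unit distance from the boundary of its domain.

\subsection{Entire solutions and minimal hypersurfaces}
Let $\bM_r(x)=\cE(u,B_r(x))/(\sigma\omega_mr^m)$, where $\omega_m$ is the volume of the unit ball of $\R^m$.

\begin{theorem}\label{thm:ent}
Let $u$ be an entire solution in $\R^n$, $n\le7$.
\begin{enumerate}
\item[(a)] \cite{Mod89} The function $r\mapsto\bM_r(x)$ is nondecreasing.
\item[(b)] \cite{Wan17} If $\lim_{r\to\infty}\bM_r(0)\le1$, then $u$ is planar.
\item[(c)] \cite{OAI} If $u$ is stable, then it is planar.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:min}
Let $M$ be a two-sided stable minimal hypersurface in $\R^n$, $n\le7$.
\begin{enumerate}
\item[(a)] \cite{HLW} If $M$ is immersed and complete, then it is flat.
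\item[(b)] \cite{SS81} If $M$ is embedded, has finite area in bounded sets, and $\cH^{m-2}(\overline M\setminus M)=0$, then $\overline M$ is a smooth embedded hypersurface.
\end{enumerate}
\end{theorem}

The results of \cite{OAI,HLW} are stated for $n=7$; lower dimensions follow by taking products with $\R$.

\subsection{Local estimates for stable solutions}
Let $\Sigma=\{u=0\}$. Where it is smooth, we orient it by $\nu=\nabla u/|\nabla u|$, and write $A$ and $H$ for its second fundamental form and mean curvature, with $\Delta_\Sigma x=H\nu$. Define on $\Sigma$ the \emph{gap} and the \emph{interaction}
\[
D(y)=\inf\{|y-z|:\ z\in\Sigma,\ \nabla u(y)\cdot\nabla u(z)\le0\},\qquad V=e^{-\sqrt2D}.
\]
The gap is lower semicontinuous wherever it is less than the distance to the boundary of the domain. We write $F=O(r^{-a+})$ if $|F|\le C_\eps r^{-a+\eps}$ for every $\eps>0$.

\begin{proposition}[\cite{WW19}]\label{prop:WW}
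If $u$ is stable in $B_r(x_0)$ and $r$ is large, the following hold in $B_{r/2}(x_0)$.
\begin{enumerate}
\item[(a)] On balls of any fixed radius, $u$ is $o(1)$-close in $C^2$ to a planar solution as $r\to\infty$. In particular, $|u|=g(\dist(\cdot,\Sigma))+o(1)$ and $|\nabla u|^2=2W(u)+o(1)$. The energy density is at most $C\exp(-c\min\{r,\dist(\cdot,\Sigma)\})$.
\item[(b)] Where $|u|\le0.9$, we have $|\nabla u|\ge1/C$, and the level sets have second fundamental form at most $C/r$.
\item[(c)] On $\Sigma$, we have $H=O(r^{-2+})$ and $V=O(r^{-2+})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from Theorem \ref{thm:ent}(c) by compactness, and from the maximum principle in $\{|u|>0.9\}$. Closeness to $g$ and Theorem \ref{thm:min}(a) are the two hypotheses of \cite[Corollary 1.3]{WW19}, which needs no energy bound. It gives (b) and the bound on $H$. The bound on $V$ is the accompanying separation estimate \cite[Proposition 10.1]{WW19}; see also \cite[Theorem 2.10]{Flo26}.
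\end{proof}

By (b), in a ball $B_{c_0r}(y)$ with $y\in\Sigma\cap B_{r/4}(x_0)$, the set $\Sigma$ consists of disjoint graphs over $T_y\Sigma$, with slope at most $1/10$ and Hessian $O(1/r)$. We call them \emph{sheets}. Adjacent sheets have opposite orientations. So $D(y)$, when less than $c_0r$, is the distance to the nearest other sheet. Since sheets are disjoint, two of them at distance $s$ make an angle $O(\sqrt{s/r})$.

We will use interpolation on unit balls in the following form: if $F=O(r^{-a+})$ and all derivatives of $F$ are bounded, then all derivatives of $F$ are $O(r^{-a+})$. This applies in particular to $A$, with $a=1$.

\section{The Toda system on curved layers}\label{sec:toda}
In this section $u$ is stable in $B_r(x_0)$, $r$ is large, and we work in $B_{r/8}(x_0)$. Define $\ell$ and $T$ by
\[
\ell=(\log r)^2,\qquad e^{-\sqrt2T}=r^{-1/4}.
\]
Let $\Gamma$ be a sheet, with Fermi coordinates $x=y+t\nu(y)$. If $k_j$ are its principal curvatures and $\Delta_t$ is the Laplacian of the parallel hypersurface, then for $|t|\le20\ell$
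\begin{equation}\label{eq:fermi}
\Delta=\partial_t^2-H_t\partial_t+\Delta_t,\qquad H_t=\sum_j\frac{k_j}{1-tk_j}=H+t|A|^2+O(r^{-3+}).
\end{equation}
Let $\Gamma_\pm$ be the adjacent sheets on the sides $\pm t>0$, let $t_\pm\geq0$ be the distances to them, and put $V_\pm(y)=e^{-\sqrt2t_\pm(y)}$. A sheet farther than $10\ell$ from the point under consideration is treated as absent, with $t_\pm=\infty$. This changes the formulas below only by $O(r^{-10})$.

\subsection{Approximation of the solution}
\begin{lemma}\label{lem:app}
Between $\Gamma$ and $\Gamma_\pm$, for $|t|\le2\ell$, we have $|u|=g(|t|)g(t_\pm)+O(r^{-2+})$.
\end{lemma}
\begin{proof}
By symmetry we consider the positive side. Fix $y\in\Gamma$, let $\Omega$ be the part of $B_{3\ell}(y)$ between $\Gamma$ and $\Gamma_+$, and put $U=g(t)g(t_+)$. By \eqref{eq:fermi} and Proposition \ref{prop:WW}, the quantities $\Delta t$, $\Delta t_+$ and $e^{-\sqrt2(t+t_+)}$ are $O(r^{-2+})$. Hence
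\[
\Delta U-W'(U)=2g'(t)g'(t_+)\nabla t\cdot\nabla t_+-U(1-g(t)^2)(1-g(t_+)^2)+O(r^{-2+})=O(r^{-2+}).
\]
Thus $\phi=u-U$ vanishes on both sheets and solves $(\Delta-q)\phi=O(r^{-2+})$, where $q=u^2+uU+U^2-1$.

By Proposition \ref{prop:WW}(a), $q=3u^2-1+o(1)$, and the function $\Theta=1+2u-2u^2\in[1,\frac32]$ satisfies
\[
(\Delta-q)\Theta=-1+3u^2-4u^3+o(1)\le-\tfrac12\quad\text{in }\Omega .
\]
So the maximum principle holds for $\Delta-q$, and $\Theta\cosh(\mu|x-y|)$ is a supersolution for a small fixed $\mu>0$. Comparing $\pm\phi$ with $\Theta\big(C_\eps r^{-2+\eps}+2e^{-3\mu\ell}\cosh(\mu|x-y|)\big)$ proves the lemma.
\end{proof}

Put $w=u-g(t)$. Since $t_\pm\ge t_\pm(y)-|t|$, the lemma gives
\begin{equation}\label{eq:w}
|w|\le O(r^{-2+})\,e^{\sqrt2|t|}\qquad\text{for }|t|\le\ell ;
\end{equation}
beyond an adjacent sheet this bound is trivial. In particular, $w$ and its derivatives are $O(r^{-7/4+})$ for $|t|\le T$.

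Near $t=\pm T$, the function $w\pm2e^{-\sqrt2t_\pm}$ and its derivatives are $O(r^{-2+})$. The bound on the angle between sheets gives $\partial_tt_\pm=\mp1+O(r^{-1+})$ for $|t|\le T$. Therefore
\begin{equation}\label{eq:bdry}
w(y,\pm T)=\mp2V_\pm e^{\sqrt2T}+O(r^{-2+}),\qquad \partial_tw(y,\pm T)=-2\sqrt2\,V_\pm e^{\sqrt2T}+O(r^{-2+}).
\end{equation}
Finally, let $L_0=\partial_t^2-W''(g)$. For $|t|\le T$ we have $(\Delta_t-\Delta_\Gamma)w=O(r^{-11/4+})$, so the equation for $u$ becomes
\begin{equation}\label{eq:L0}
L_0w=(H+t|A|^2)g'-\Delta_\Gamma w+O(r^{-5/2}).
\end{equation}

\subsection{The equation for the gap}
\begin{proposition}\label{prop:toda}
Over each sheet $\Gamma$ there is a normal graph $\Gamma^*$, of $C^2$ norm $O(r^{-7/4+})$, with mean curvature
\begin{equation}\label{eq:toda}
H^*=\kappa(V_--V_+)+O(r^{-9/4+}).
\end{equation}
If $\Gamma_1,\Gamma_2$ are adjacent, the restriction $D^*$ of $\dist(\cdot,\Gamma_2^*)$ to $\Gamma_1^*$ satisfies, wherever $D^*\le c_1r$,
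\begin{equation}\label{eq:gap}
\Delta_{\Gamma_1^*}D^*\le2\kappa e^{-\sqrt2D^*}+\frac Cr|\nabla D^*|^2+O(r^{-9/4+}).
\end{equation}
Here $c_1>0$ is a dimensional constant.
\end{proposition}
\begin{proof}
Multiply \eqref{eq:L0} by $g'$ and integrate over $(-T,T)$. We have $L_0g'=0$, and $t(g')^2$ is odd. Thus, with $h=-\sigma^{-1}\int_{-T}^Twg'\,dt$,
\[
\sigma(H+\Delta_\Gamma h)=\big[g'\partial_tw-g''w\big]_{-T}^T+O(r^{-9/4+}).
\]
At $t=\pm T$ we have $g'=2\sqrt2e^{-\sqrt2T}$ and $g''=\mp4e^{-\sqrt2T}$, up to relative errors $O(r^{-1/4})$. By \eqref{eq:bdry}, the bracket is $16(V_--V_+)+O(r^{-9/4+})$. The normal graph of $h$ has mean curvature $H+\Delta_\Gamma h+O(r^{-3})$, which proves \eqref{eq:toda}.

For \eqref{eq:gap}, change the sign of $u$ if necessary so that $u>0$ between the sheets. Let $d$ be the distance to $\Gamma_2^*$, and let $\nu$ be the normal of $\Gamma_1^*$. Then
\[
\Delta_{\Gamma_1^*}D^*=\Delta d-\nabla^2d(\nu,\nu)+H_1^*\,\nu\cdot\nabla d .
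\]
Since $k/(1-dk)\ge k$, we have $\Delta d\le-H_2^*$, evaluated at the nearest point. Since $\nabla^2d\,\nabla d=0$, the second term is at most $Cr^{-1}(1-(\nu\cdot\nabla d)^2)=Cr^{-1}|\nabla D^*|^2$. Also $-1\le\nu\cdot\nabla d\le0$.

By \eqref{eq:toda}, both $-H_1^*$ and $-H_2^*$ are at most $\kappa V_++O(r^{-9/4+})$. At both points $V_+=e^{-\sqrt2D^*}+O(r^{-3+})$, by the bound on the angle. This proves \eqref{eq:gap}.
\end{proof}

\subsection{The second variation}
For a function $\eta$ on $\Sigma$, let $\eta_\pm(y)$ be its value at the point of $\Gamma_\pm$ nearest to $y$.

\begin{proposition}\label{prop:stab}
Let $0\le\eta\in C_c^2(\Sigma)$ satisfy $|\nabla^j\eta|\le Cr^{-j}$ for $j\le2$. Assume that its support has area at most $Cr^m$, and that $u$ is stable in $B_r(y)$ for every $y$ in the support. Then some $\xi$, supported within distance $\ell$ of the support of $\eta$, satisfies
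\[
Q(\xi)\le\sigma\int_\Sigma\Big(|\nabla\eta|^2-|A|^2\eta^2-\sqrt2\kappa\sum_\pm V_\pm\,\eta(\eta+\eta_\pm)\Big)+o(r^{m-2}).
\]
\end{proposition}
\begin{proof}
Let $G$ be $g'$, smoothly cut off between $|t|=\ell/2$ and $|t|=\ell$. Put $\xi=\sum_j\xi_j$, where $\xi_j=\eta(y)G(t)$ in the Fermi coordinates $(y,t)$ of the $j$-th nearby sheet. At each point there are $O(\ell)$ terms, and
\[
L\xi_j=G\Delta_t\eta+\eta\big[-H_tg''+3(g^2-u^2)g'\big]+O(r^{-10}).
\]
The volume element in Fermi coordinates is $1+O(r^{-2+})$. We expand $Q(\xi)=-\sum_{j,l}\int\xi_lL\xi_j$.

\medskip\noindent{\bf Step 1.} Diagonal terms.

After integration by parts on the parallel hypersurfaces, the term $G\Delta_t\eta$ contributes $\sigma\int|\nabla\eta|^2+o(r^{m-2})$. Next, up to errors $O(r^{-9/4+})$ and using \eqref{eq:w},
\[
-\int_{-\ell}^{\ell} H_tg'g''\,dt=\frac\sigma2|A|^2,\qquad \int_{-\ell}^{\ell}3(g^2-u^2)(g')^2\,dt=-6\int_{-T}^Tg(g')^2w\,dt .
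\]
Now $L_0g''=6g(g')^2$. By \eqref{eq:bdry} and \eqref{eq:L0}, the last expression equals
\[
-\int_{-T}^Tg''L_0w\,dt+\big[g''\partial_tw-g'''w\big]_{-T}^T
=\frac\sigma2|A|^2+\Delta_\Gamma\int_{-T}^Twg''\,dt+16\sqrt2(V_++V_-)+O(r^{-9/4+}).
\]
The Laplacian term, integrated against $\eta^2$, is $o(r^{m-2})$ after two integrations by parts. Since $16\sqrt2=\sqrt2\kappa\sigma$, we have obtained all the terms in the statement except those containing $\eta_\pm$.

\medskip\noindent{\bf Step 2.} Off-diagonal terms.

Let $t_j,t_l$ be the signed distances to two distinct sheets. Then $G(t_j)G(t_l)=O(r^{-2+})$, so the terms containing $\Delta_t\eta$ or $H_t$ are negligible. By Lemma \ref{lem:app} applied to the nearest sheet, $g(t_j)^2-u^2\ge-O(r^{-2+})$. The remaining integrand in $\int\xi_lL\xi_j$ is therefore nonnegative up to negligible errors. For an upper bound on $Q(\xi)$, we may keep only adjacent sheets and the region $|t_l|\le T$.

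Write $t=t_l$, and suppose that the $j$-th sheet is $\Gamma_+$; the other case is symmetric. In this region,
\[
g'(t_j)=2\sqrt2V_+e^{\sqrt2t}\big(1+O(r^{-1+})\big),\qquad g(t_j)^2-u^2=1-g(t)^2+O(r^{-7/4+}).
\]
Since $e^{\sqrt2t}=(1+g)/(1-g)$, integration in $t$ gives
\[
6\sqrt2\,V_+\eta\eta_+\int_{-1}^1(1+s)^2\,ds+O(r^{-9/4+})=16\sqrt2\,V_+\eta\eta_++O(r^{-9/4+}).
\]
This is the remaining term.
\end{proof}

\section{Structure away from a thin set}

\subsection{Setting and main estimate}
Fix $0\le k<m-2$, $K\ge1$, $I\ge0$ and $0\le\beta<1$. Constants in this section may depend on these numbers and on $n$. Write $\delta=\dist(\cdot,Z)$ and $\tau(x)=(1+|x|)^\beta$.

\begin{definition}\label{def:adm}
Let $u$ be a solution in $B_R$, $R\le\infty$. The pair $(u,Z)$ is \emph{admissible} if:
\begin{itemize}
\item $Z$ is $(k,K)$-thin and contains $0$;
\item $u$ has index at most $I$ in $B_R\cap\{\delta>K\tau\}$;
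\item $u$ is stable in $B_{\delta(x)/4}(x)$ whenever $|x|\le3R/4$ and $\delta(x)\ge4K\tau(x)$.
\end{itemize}
\end{definition}

A standard selection argument shows that the last condition costs nothing.

\begin{lemma}\label{lem:sel}
If the first two conditions hold, then $(u,Z)$ becomes admissible after adding at most $I$ points to $Z$ and replacing $K$ by $K+I$.
\end{lemma}
\begin{proof}
Consider the balls in $\Omega=B_R\cap\{\delta>K\tau\}$ in which $u$ is unstable. Their radii are bounded below, since $W''\ge-1$. Select such balls successively, each disjoint from the previous ones and with radius at most twice the infimum of those available. The process stops after at most $I$ steps. Add the centres to $Z$.

An unstable ball $B_r(x)\subset\Omega$ meets a selected ball of radius at most $2r$, so $\delta(x)\le3r$ for the new distance function. The balls in the third condition lie in $\Omega$, because $\delta(x)\le|x|$. Hence they are stable.
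\end{proof}

The main estimate of the paper is the following.

\begin{proposition}[Gap estimate]\label{prop:gap}
There are $\Lambda,c>0$ such that, if $(u,Z)$ is admissible, then
\[
D(y)\ge c\min\{\delta(y),\log R\}\qquad\text{for all } y\in\Sigma\cap B_{R/4}\ \text{ with }\ \delta(y)\ge\Lambda\tau(y).
\]
\end{proposition}

Thinness is invariant under translations and dilations. It passes to local Hausdorff limits, with $K$ multiplied by a dimensional constant. If $E$ is $(k,K)$-thin and $\delta_E=\dist(\cdot,E)$, then for $\eps\le\rho$ and every hyperplane $\Pi$,
\begin{equation}\label{eq:vol}
|\{\delta_E<\eps\}\cap B_\rho(x)|\le C\rho^k\eps^{n-k},\qquad \cH^m(\Pi\cap\{\delta_E<\eps\}\cap B_\rho(x))\le C\rho^k\eps^{m-k}.
\end{equation}
Also $\cH^{m-2}(E)=0$. Thus $\Pi\setminus E$ is connected and simply connected, since almost every translate of a smooth curve or disc in $\Pi$ avoids $E$.

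\subsection{The interaction is of lower order}
\begin{lemma}\label{lem:liou}
Let $\Pi\ni0$ be a hyperplane, and let $E\not\ni0$ be $(k,K)$-thin, possibly empty. There is no $\varphi\in(H^1_{\rm loc}\cap L^\infty_{\rm loc})(\Pi\setminus E)$ such that
\[
\Delta\varphi\ge-e^\varphi,\qquad e^\varphi\le C(1+\delta_E^{-2})\qquad\text{in }\Pi\setminus E,
\]
and such that, for some $r_1>0$, $\int e^\varphi\eta^2\le\int|\nabla\eta|^2$ for all $0\le\eta\in C_c^\infty(\Pi\setminus(E\cup\overline{B_{r_1}}))$.
\end{lemma}
\begin{proof}
By \eqref{eq:vol}, $\mu=e^\varphi dx$ is locally finite on $\Pi$. Take cutoffs $\chi_\eps$ vanishing near $E$, equal to $1$ on $\{\delta_E>\eps\}$, and with $|\nabla\chi_\eps|^2+|\nabla^2\chi_\eps|\le C\eps^{-2}$. Since $\eps^{m-k-2}\to0$, the stability inequality extends to test functions which do not vanish on $E$.

The truncation $\varphi_N=\max\{\varphi,-N\}$ satisfies $\Delta\varphi_N\ge-e^\varphi$ off $E$, and $|\varphi_N|\le C_N+2\log^+(1/\delta_E)$. The same cutoffs extend this differential inequality to $\Pi$, with errors $O(\eps^{m-k-2}|\log\eps|)$.

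Let $\bar\varphi(s)$ be the mean of $\varphi$ on $\partial B_s\subset\Pi$. Integrate the inequality for $\varphi_N$, starting from a small sphere which avoids $E$, and let $N\to\infty$. By Fubini's theorem, for almost every large $s$,
\[
\bar\varphi(s)\ge-C-\frac{J(s)}{(m-2)|\mathbb S^{m-1}|},\qquad J(s):=\int_{B_s\setminus B_{2r_1}}|x|^{2-m}\,d\mu .
\]
Test stability with $|x|^{(2-m)/2}$, cut off in $B_{2r_1}\setminus B_{r_1}$ and in $B_{2s}\setminus B_s$. This gives
\[
J(s)\le\frac{(m-2)^2}{4}|\mathbb S^{m-1}|\log s+C .
\]
Hence $\bar\varphi(s)\ge-\frac{m-2}4\log s-C$. Jensen's inequality now yields $J(s)\ge cs^{(10-m)/4}$ for large $s$. This contradicts the upper bound, as $m<10$.
\end{proof}

\begin{proposition}\label{prop:weak}
For admissible pairs and $y\in\Sigma\cap B_{R/2}$, we have $\delta(y)^2V(y)\to0$ uniformly as $\delta(y)/\tau(y)\to\infty$ and $\delta(y)/R\to0$.
\end{proposition}
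\begin{proof}
We first exclude the following situation. There are solutions $u_i$, zeros $y_i$, scales $\lambda_i\to\infty$ and a thin set $E\not\ni0$ such that, in the variable $X=(x-y_i)/\lambda_i$:
\begin{enumerate}
\item[(i)] for each compact $\cK\subset\R^n\setminus E$ and large $i$, the solution $u_i$ has index at most $I$ near $\cK$, and is stable in the balls of radius $c(\cK)\lambda_i$ centred at the points corresponding to $\cK$;
\item[(ii)] $\lambda_i^2V\le C(1+\delta_E^{-2})$ on each such $\cK$ for large $i$, with $C$ independent of $\cK$;
\item[(iii)] $\lambda_i^2V(y_i)\ge c>0$.
\end{enumerate}
We omit the index $i$ where convenient. In Steps 1 and 2, constants may depend on a compact subset of $\R^n\setminus E$, and Section \ref{sec:toda} is applied with $r$ a small multiple of $\lambda$.

\medskip\noindent{\bf Step 1.} Interacting sheets are flat.

Suppose that $\Gamma_1,\Gamma_2$ are adjacent and that $\dist(y,\Gamma_2)\le\sqrt2\log\lambda+C$ at some $y\in\Gamma_1$. Write $\Gamma_1^*,\Gamma_2^*$ as graphs $f_1<f_2$ over a disc of radius $c\lambda$ in $T_y\Gamma_1$, and put $F=f_2-f_1$.

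By \eqref{eq:toda} and (ii), both mean curvatures are $O(\lambda^{-2})$. So $\operatorname{div}(a\nabla F)=O(\lambda^{-2})$, where $a$ is uniformly elliptic with Lipschitz constant $O(1/\lambda)$. By (ii), $F\ge\sqrt2\log\lambda-C$ in the disc, while $F\le\sqrt2\log\lambda+C$ at its centre. Harnack's inequality and gradient estimates give, on the half disc,
\[
|F-\sqrt2\log\lambda|\le C,\qquad|\nabla F|\le C/\lambda .
\]
Consequently,
\[
\sqrt2\log\lambda-C\le D^*\le\frac{F}{\sqrt{1+|\nabla f_2|^2}}+\frac{CF^2}{\lambda}.
\]
It follows that $|\nabla f_2|^2\le C/\log\lambda$ and that $D^*-\sqrt2\log\lambda$ is bounded. Moreover, $|\nabla D^*|\le C(|\nabla F|+F/\lambda)\le C\lambda^{-1}\log\lambda$.

\medskip\noindent{\bf Step 2.} Passage to the limit.

By (iii), Step 1 applies at $y_i$. Along a subsequence, the tangent planes there converge to a hyperplane $\Pi$. Repeating Step 1 finitely many times continues the pair of sheets along any path in $\Pi\setminus E$, as graphs with slope $o(1)$. Since $\Pi\setminus E$ is simply connected, these graphs are single-valued over any fixed compact subset for large $i$.

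View $v_i=D^*-\sqrt2\log\lambda_i$ as a function of $X\in\Pi\setminus E$. It is locally bounded, uniformly in $i$. By \eqref{eq:gap} and Step 1,
\[
\Delta_iv_i\le2\kappa e^{-\sqrt2v_i}+o(1),
\]
where $\Delta_i$ is the Laplacian of a metric converging locally uniformly to the flat one. Caccioppoli's inequality bounds $v_i$ in $H^1_{\rm loc}$. A subsequence therefore converges to some $v$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The function $\varphi=\log(2\sqrt2\kappa)-\sqrt2v$ satisfies $\Delta\varphi\ge-e^\varphi$ and $e^\varphi\le C(1+\delta_E^{-2})$.

Given $0\le\eta\in C_c^\infty(\Pi\setminus E)$, lift it to both sheets and extend it by zero to the other sheets. Proposition \ref{prop:stab} gives test functions $\xi_i$ with
\[
\limsup_{i\to\infty}\lambda_i^{2-m}Q(\xi_i)\le2\sigma\int_\Pi|\nabla\eta|^2-e^\varphi\eta^2 .
\]
By (i), the right side cannot be negative for $I+1$ functions with disjoint supports. So it is nonnegative for all $\eta$ supported outside some ball. This contradicts Lemma \ref{lem:liou}, and excludes (i)--(iii).

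\medskip\noindent{\bf Step 3.} Conclusion.

We claim that $V(y)\le Cr^{-2}$ if $u$ is stable in $B_r(y)$ and $r$ is large. Otherwise take a sequence with $r^2V(y)\to\infty$. Let $y_i$ maximise $V(z)(r/2-|z-y|)^2$ over $\Sigma\cap\overline{B_{r/2}(y)}$, and put $\lambda_i=V(y_i)^{-1/2}$. Then $\lambda_i\to\infty$ by Proposition \ref{prop:WW}(c), and (i)--(iii) hold with $E=\emptyset$. This proves the claim.

If the proposition failed along a sequence $y_i$, we would take $\lambda_i=\delta(y_i)$, and let $E$ be a limit of $(Z_i-y_i)/\lambda_i$. Since $\beta<1$, we have $\tau=o(\lambda_i)$ on bounded sets in the variable $X$. Admissibility gives (i), the claim gives (ii), and (iii) holds by assumption. This is again a contradiction.
\end{proof}

\subsection{A barrier --- Proof of Proposition \ref{prop:gap}}
\begin{lemma}\label{lem:bar}
Let $Z\ni0$ be $(k,K)$-thin, let $b\ge1$, and put $\tau_b(x)=(b+|x|)^\beta$. There are $\alpha\in(0,1]$ and $\Psi\in C^2(\R^n\setminus Z)$ such that, for every hyperplane $\Pi$,
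\[
C^{-1}\Big(\frac{\tau_b}\delta\Big)^\alpha\le\Psi\le C\Big(\frac{\tau_b}\delta\Big)^\alpha,\qquad|\nabla\Psi|\le C\frac\Psi\delta,\qquad\tr_\Pi\nabla^2\Psi\le-c\frac\Psi{\delta^2}.
\]
The constants do not depend on $b$.
\end{lemma}
\begin{proof}
Choose $\alpha\in(0,1]$ and $\gamma$ with $k+\alpha<\gamma<m-2$. Put $s=n+\alpha-\gamma$ and
\[
\Psi(x)=\int_{\R^n}|x-z|^{-\gamma}\,\delta(z)^{-s}\,\tau_b(z)^\alpha\,dz .
\]
Since $s<n-k$, \eqref{eq:vol} gives $\int_{B_\rho(x)}\delta^{-s}\le C\rho^{\gamma-\alpha}$ for all $x$ and $\rho$.

The ball $B_{\delta(x)/2}(x)$ contributes an amount comparable to $(\tau_b(x)/\delta(x))^\alpha$. On the shell $|z-x|\sim2^j\delta(x)$, $j\ge0$, we have $\tau_b(z)\le C2^{j\beta}\tau_b(x)$, because $\delta(x)\le|x|$. This shell contributes at most $C2^{-j\alpha(1-\beta)}(\tau_b(x)/\delta(x))^\alpha$, which is summable in $j$.

As $\gamma+2<n$, we may differentiate the kernel twice under the integral, and the same splitting bounds $\nabla\Psi$. Finally,
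\[
\tr_\Pi\nabla^2|x|^{-\gamma}\le-\gamma(m-2-\gamma)|x|^{-\gamma-2}.
\]
Keeping only the contribution of $B_{\delta(x)/2}(x)$ gives the last inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
If $R=\infty$, we restrict $u$ to a large finite ball, so we may assume $R<\infty$. Suppose that the proposition fails. Then there is a sequence of admissible pairs and points $y_0\in\Sigma\cap B_{R/4}$ such that, with $\delta_0=\delta(y_0)$,
\[
\delta_0/\tau(y_0)\to\infty,\qquad a:=4D(y_0)=o(\min\{\delta_0,\log R\}).
\]
In particular $R\ge\delta_0\to\infty$. Take $\Psi$ from Lemma \ref{lem:bar} with $b=1+|y_0|$, and define
\[
\Phi=\frac{\Psi}{2\Psi(y_0)},\qquad\cB=a(1-\Phi)-\frac18\log\Phi-\frac{64\log R}{R^2}|x-y_0|^2 .
\]

\medskip\noindent{\bf Step 1.} Locating a minimum of $D-\cB$.

We have $\tau_b\ge\max\{\tau,\tau(y_0)\}$ and $\tau_b(y_0)\le2\tau(y_0)$. Hence $\Phi\ge c(\delta_0/\delta)^\alpha$, and in $B_R\setminus Z$,
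\begin{equation}\label{eq:Bup}
a(1-\Phi)-\tfrac18\log\Phi\le a+C+\tfrac18\log^+(\delta/\delta_0)\le\tfrac14\log R .
\end{equation}
So $\cB\le0$ where $\Phi\ge1$ or $|x-y_0|\ge R/8$. In the remaining region,
\[
\delta\ge c\delta_0,\qquad\delta/\tau\ge c\delta_0/\tau(y_0)\to\infty .
\]
There Proposition \ref{prop:WW}(c) gives $D\ge\log\delta$. By \eqref{eq:Bup}, $D>\cB$ at those points of this region where $\delta\ge R^{1/2}$.

On the other hand, $\cB(y_0)>a/2>D(y_0)$. Thus $D-\cB$ attains a negative minimum on $\Sigma\setminus Z$ at a point $y_1$, with $\Phi(y_1)<1$ and $|y_1-y_0|<R/8$. Writing $\delta_1=\delta(y_1)$, we have
\[
c\delta_0\le\delta_1\le R^{1/2},\qquad D(y_1)<\cB(y_1)=o(\delta_1).
\]
By Proposition \ref{prop:weak}, $V=o(\delta_1^{-2})$ on $\Sigma\cap B_{\delta_1/2}(y_1)$.

\medskip\noindent{\bf Step 2.} The maximum principle.

Put $p=a\Phi(y_1)+1$, so that $1\le p=o(\delta_1)$. The quadratic term of $\cB$ has gradient $o(1/\delta_1)$ and Hessian $o(1/\delta_1^2)$ in $B_{\delta_1/2}(y_1)$. So Lemma \ref{lem:bar} gives, in this ball,
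\[
|\nabla\cB|\le Cp/\delta_1,\qquad\tr_\Pi\nabla^2\cB\ge c_2p/\delta_1^2\quad\text{for every hyperplane }\Pi .
\]
Apply Section \ref{sec:toda} with $r=\delta_1/4$. Let $\Gamma_1$ be the sheet through $y_1$, and let $\Gamma_2$ be a sheet at distance $D(y_1)$ from $y_1$. For a small constant $c_3$, we have $\dist(\cdot,\Gamma_2)\ge D$ on $\Gamma_1\cap B_{c_3\delta_1}(y_1)$. So $\dist(\cdot,\Gamma_2)-\cB$ has its minimum over this set at $y_1$.

Passing to $\Gamma_1^*$ and $\Gamma_2^*$ changes this function by $o(1)$. Therefore, for fixed $\eps\in(0,1)$, the function
\[
D^*-\cB+\eps|x-y_1|^2/\delta_1^2
\]
has an interior minimum on $\Gamma_1^*\cap B_{c_3\delta_1}(y_1)$. At that point $|\nabla D^*|\le Cp/\delta_1$. Since $H_1^*=O(\delta_1^{-2+})$, we also have, for $\eps$ small,
\[
\Delta_{\Gamma_1^*}D^*\ge\frac{c_2p}{\delta_1^2}-|H_1^*|\,|\nabla\cB|-\frac{C\eps}{\delta_1^2}\ge\frac{c_2p}{2\delta_1^2}.
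\]
But \eqref{eq:gap} bounds the left side by $o(\delta_1^{-2})+Cp^2\delta_1^{-3}=o(p\,\delta_1^{-2})$, a contradiction.
\end{proof}

\subsection{Flatness below the logarithmic scale}
\begin{proposition}\label{prop:flat}
Let $(u_i,Z_i)$ be admissible in $B_{R_i}$, and let $\rho_i\to\infty$ with $\rho_i/\log R_i\to0$, where $R_i=\infty$ is allowed. Along a subsequence, $Z_i/\rho_i$ converges to a thin set $E$, and $\Sigma_i/\rho_i$ converges in $C^1_{\rm loc}(\R^n\setminus E)$, with multiplicity one, to a hyperplane or to the empty set.
\end{proposition}
\begin{proof}
On bounded sets in the rescaled variable we have $\tau=o(\rho_i)$. Hence Propositions \ref{prop:WW} and \ref{prop:gap} apply on compact subsets of $\R^n\setminus E$. They give convergence, with multiplicity one, to an embedded two-sided minimal hypersurface $M$ which is closed in $\R^n\setminus E$. Moreover:
\begin{equation}\label{eq:whit}
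\text{for } X\in M,\ \text{the set }M\cap B_{c\delta_E(X)}(X)\text{ is a single graph with }|A|\le C/\delta_E(X).
\end{equation}
Proposition \ref{prop:stab}, the weak lower semicontinuity of $\int|A|^2\eta^2$ and the index bound show that $M$ is stable outside a ball.

For $\eps\le s$, the set $B_s(X)\cap\{\eps\le\delta_E<2\eps\}$ is covered by $C(s/\eps)^k$ balls of radius $c\eps$. Summing over dyadic scales and using \eqref{eq:whit}, we get
\begin{equation}\label{eq:area}
\cH^m(M\cap B_s(X)\cap\{\delta_E<\eps\})\le Cs^k\eps^{m-k},\qquad\cH^m(M\cap B_s(X))\le Cs^m .
\end{equation}
Since $m-k>1$, a cutoff argument shows that $M$ is stationary in all of $\R^n$.

Now let $s_j\to\infty$. Properties \eqref{eq:whit} and \eqref{eq:area} are scale invariant. So, along a subsequence, $E/s_j$ converges to a thin set $E'\ni0$, and $M/s_j$ converges smoothly and with multiplicity one off $E'$ to a stable minimal hypersurface $M'$. By \eqref{eq:area}, no area concentrates on $E'$, and the monotonicity formula shows that $\overline{M'}$ is a cone. By Theorem \ref{thm:min}(b) this cone is smooth, hence a hyperplane or empty.

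Thus $M$ has area density at most one at infinity. By the equality case of the monotonicity formula, $\overline M$ is a hyperplane or empty.
\end{proof}

\section{Proofs of the main results}

\subsection{Rigidity --- Proof of Theorem \ref{thm:main} and Corollary \ref{cor:per}}
Add the origin to $Z$ and apply Lemma \ref{lem:sel}, so that $(u,Z)$ is admissible with $R=\infty$. Fix $\theta\in(0,1/2)$. By Proposition \ref{prop:flat} and Proposition \ref{prop:WW}(a),
\[
\limsup_{r\to\infty}\frac{\cE(u,B_r\cap\{\delta\ge\theta r\})}{\sigma\omega_mr^m}\le1 .
\]
The set $B_r\cap\{\delta<\theta r\}$ is covered by $C\theta^{-k}$ balls $B_{2\theta r}(z)$ with $|z|\le3r$. By Theorem \ref{thm:ent}(a), $\bM_{2\theta r}(z)\le\bM_r(z)\le4^m\bM_{4r}(0)$. Therefore, for all large $r$,
\[
\bM_r(0)\le1+\theta+q\,\bM_{4r}(0),\qquad q=C\theta^{m-k}.
\]
Take $\theta$ so small that $q<1/4$. The energy density is bounded, so $\bM_r(0)\le Cr$ and $q^j\bM_{4^jr}(0)\to0$. Iterating the inequality gives $\bM_r(0)\le(1+\theta)/(1-q)$ for large $r$. Letting $r\to\infty$ and then $\theta\to0$, we obtain $\lim_{r\to\infty}\bM_r(0)\le1$. Theorem \ref{thm:ent}(b) shows that $u$ is planar. \qed

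\medskip
In Corollary \ref{cor:per}, finite index implies stability outside some $\overline{B_K}\times\mathbb T^{n-d}$. The equation $L\phi=0$ then has a positive solution there \cite{FCS80}. Lifting $\phi$ shows that the lift of $u$ is stable outside $\overline{B_K}\times\R^{n-d}$. Theorem \ref{thm:main} applies with $Z=\{0\}\times\R^{n-d}$, since $n-d<n-3$. \qed

\subsection{Logarithmic estimates --- Proof of Theorem \ref{thm:loc}}
Here $\beta=0$. Let $s(x)$ be the supremum of the radii $r$ such that $B_r(x)\subset B_R$ and $u$ is stable in $B_r(x)$. Since $W''\ge-1$, the function $s$ is bounded below by a positive constant in $B_{R-1}$.

We claim that $s\ge c\log R$ in $B_{3R/4}$ for large $R$. Suppose instead that $s(x_i')=o(\log R_i)$ along a sequence with $R_i\to\infty$. Choose $N_i\to\infty$ with $N_is(x_i')=o(\log R_i)$. Starting from $x_i'$, move from a point $x$ to a point of $B_{N_is(x)}(x)$ where $s<s(x)/2$, as long as there is one. This stops at a point $x_i\in B_{7R_i/8}$ with
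\[
\rho_i:=s(x_i)=o(\log R_i),\qquad s\ge\rho_i/2\ \text{ in }B_{N_i\rho_i}(x_i).
\]
Translate $x_i$ to the origin and restrict to $B_{R_i/8}$. Add the origin to $Z_i$, and make the pairs admissible by Lemma \ref{lem:sel}. We will show that $u_i$ is stable in $B_{2\rho_i}$ along a subsequence, contradicting the definition of $\rho_i$.

\medskip\noindent{\bf Step 1.} The case of bounded $\rho_i$.

A subsequence of $u_i$ converges to an entire solution, which has index at most $I$ outside a bounded-width neighbourhood of a thin set. By Theorem \ref{thm:main}, the limit is planar. For a planar solution, the first Dirichlet eigenvalue of $-L$ is positive on every ball. Hence $u_i$ is stable in $B_{2\rho_i}$ for large $i$.

\medskip\noindent{\bf Step 2.} The case $\rho_i\to\infty$.

By Proposition \ref{prop:WW}, the hypersurfaces $\Sigma_i/\rho_i$ have locally bounded curvature in all of $\R^n$. Let $E$ be as in Proposition \ref{prop:flat}. On any limit of sheets, the points outside $E$ are dense. So the convergence in that proposition holds in $C^1_{\rm loc}(\R^n)$, still with multiplicity one.

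If the limit misses $\overline{B_3}$, then $|u_i|>0.9$ in $B_{2\rho_i}$. Hence $W''(u_i)>0$ there, and $u_i$ is stable. Otherwise the limit is a hyperplane with oriented normal $e$, and $u_i$ has a zero $y\in B_{4\rho_i}$. Fix a large $N$. For large $i$, the function $\phi=\partial_eu_i$ solves $L\phi=0$ and satisfies $\phi\ge c$ in $B_{N\rho_i}\cap\{|u_i|\le0.9\}$.

In $\Omega=B_{N\rho_i}\cap\{|u_i|>0.9\}$ we have $1\le W''(u_i)\le2$, and $|x-y|$ is bounded below. With $\mu=n^{-1/2}$ and large dimensional constants $C_1,C_2$, the function
\[
\psi=c\,e^{-C_1|x-y|}-C_2e^{-\mu N\rho_i}\cosh(\mu|x|)
\]
therefore satisfies $L\psi\ge0$ in $\Omega$ and $\psi\le\phi$ on $\partial\Omega$. By the maximum principle,
\[
\phi\ge c\,e^{-6C_1\rho_i}-C_2e^{-\mu(N-2)\rho_i}>0\qquad\text{in }\Omega\cap B_{2\rho_i},
\]
provided $\mu(N-2)>6C_1$ and $i$ is large. So $\phi>0$ in $B_{2\rho_i}$, and $u_i$ is stable there. This proves the claim.

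\medskip\noindent{\bf Step 3.} Curvature and separation.

The claim gives the first item of the theorem, and Proposition \ref{prop:WW}(b) gives the second. For the third, it remains to show that $D\ge c\log R$ on $\Sigma\cap B_{R/2}$.

Suppose that $D(x_i)=o(\log R_i)$ along a sequence with $R_i\to\infty$. Choose $\rho_i\to\infty$ with $D(x_i)=o(\rho_i)$ and $\rho_i=o(\log R_i)$. By the claim, $(\Sigma_i-x_i)/\rho_i$ has locally bounded curvature. As in Step 2, it converges in $C^1_{\rm loc}(\R^n)$ to a hyperplane with multiplicity one. This contradicts $D(x_i)=o(\rho_i)$. \qed

\subsection{Optimality}\label{sec:opt}
\noindent{\bf The dimension of $Z$.} Let $v$ be a nonplanar solution of finite index in $\R^3$ \cite{dPKW13}. It is stable outside some ball $\overline{B_K}$. By Fubini's theorem, $u(x)=v(x_1,x_2,x_3)$ is stable outside the $K$-neighbourhood of $Z=\{0\}\times\R^{n-3}$. This set has Assouad dimension $n-3$. So Theorems \ref{thm:main} and \ref{thm:loc} fail at the threshold for every $4\le n\le7$, and Corollary \ref{cor:per} fails for $d=3$.

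\medskip
\noindent{\bf The radius $\log R$.} For large $R$, let $u=u(x_n)$ be the periodic solution with $u(0)=0$ and $2W(u)-(u')^2=R^{-5}$. Its consecutive zeros are at distance $O(\log R)$. The function $\psi=(1-u^2)/\sqrt2$ satisfies $\psi\ge R^{-5/2}$ and $L\psi=\sqrt2R^{-5}$. Hence $\phi=\psi\cos(\pi x_1/2R)$ is positive in $B_R$, and
\[
L\phi\le\Big(\sqrt2R^{-5/2}-\frac{\pi^2}{4R^2}\Big)\phi\le0 .
\]
Thus $u$ is stable in $B_R$, but has several layers in $B_{C\log R}$. The order of the radius in the last item of Theorem \ref{thm:loc} cannot be improved.

\end{document}
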